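\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=15cm,top=2.5cm,bottom=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}^{\infty}_{comp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dive}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{NG}{Theorem 1.1 in \cite{NiGe}}

\title{Mourre theory for fibered operators:\\ global estimates and the exact set of thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
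\maketitle

\begin{abstract}
For an analytically fibered operator $H_0$, Nier and G\'erard constructed a first order differential conjugate operator with bounded iterated commutators. Their Mourre inequality is local in energy and excludes the thresholds of a stratification. We prove the global inequality, for fibered operators which are merely smooth, outside an intrinsic set $\tau_*$ which is in general smaller. This set is optimal: at an energy of $\tau_*$ no pseudodifferential operator of order one is conjugate to $H_0$. We also determine the best ratio between the upper and lower bounds of the commutator, and construct one operator which is conjugate to $H_0$ on all of $\R\setminus\tau_*$. In the analytic case its commutator can dominate $f(H_0)$ for any compactly supported $f$ which is flat on $\tau_*$, and flatness cannot be dropped.
\end{abstract}

\section{Introduction}

Consider in $\mathcal H=L^2(M,dv;\F)$ an operator
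$$H_0=\int_M^{\oplus}H_0(k)\,dv(k).$$
We call it \emph{smoothly fibered} when:
\begin{enumerate}[(i)]
\item $M$ is a smooth second countable manifold of dimension $d\geq1$, without boundary, and $dv$ is a smooth positive density;
\item $\F\to M$ is a smooth Hilbert bundle, the regularity of operator valued maps being always understood in norm;
\item $H_0(k)$ is self-adjoint in $\F_k$, and $(H_0(k)+i)^{-1}$ is compact and smooth in $k$;
\item the projection $p(k,\lambda)=\lambda$ is proper on $\Sigma=\{(k,\lambda),\ \lambda\in\Spec H_0(k)\}$.
\end{enumerate}
We write $\mathcal D=\Cc(M;\F)$. With real analytic data these are the \emph{analytically fibered} operators of G\'erard and Nier \cite{GeNi}. In that case $\Sigma$ has a locally finite stratification such that the multiplicity of $\lambda$ and the rank of $dp$ are constant on each stratum. The values of $p$ on the strata where this rank is zero form their locally finite set of thresholds $\tau$.

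Theorem~3.1 of \cite{GeNi} asserted that every interval $I\Subset\R\setminus\tau$ admits a conjugate operator with bounded iterated commutators and a strict Mourre inequality on the whole of $I$. Poisson observed that the second commutator of that construction need not be bounded. He treated the discrete Maxwell operator by an explicit formula \cite{Poi}. The general statement was replaced by the following weaker one.

\begin{NG}
Let $H_0$ be analytically fibered and let $I\Subset\R\setminus\tau$ be an interval. There is a first order differential operator $\tilde A_I$ with smooth coefficients, essentially self-adjoint on $\mathcal D$ and localized in a compact subset of $\R\setminus\tau$, such that all the $\ad^j_{\tilde A_I}(H_0)$, $j\geq1$, are bounded and $H_0\in\mathcal C^\infty(\tilde A_I)$. Each $\lambda\in I$ has a neighborhood $J$ such that $1_J(H_0)[H_0,i\tilde A_I]1_J(H_0)\geq\frac12 1_J(H_0)$.
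\end{NG}

Our purpose is to recover the global inequality and to find exactly which energies must be excluded. Let $(k_0,\lambda_0)\in\Sigma$ and let $J$ be a small open interval around $\lambda_0$. Near $k_0$ the \emph{cluster projection} $1_J(H_0(k))$ is smooth. In a smooth orthonormal frame of its range, $H_0(k)$ becomes a hermitian matrix $h(k)$ with $h(k_0)=\lambda_0\mathrm{Id}$. We call $h$ a \emph{local matrix} at $(k_0,\lambda_0)$.

\begin{definition}\label{de:reg}
Let $1\leq\kappa<\infty$. The point $(k_0,\lambda_0)\in\Sigma$ is \emph{$\kappa$-regular} if it has a local matrix of the form $h(k)=h_1(k)\oplus\dots\oplus h_m(k)$ for $k$ near $k_0$, and there are $v_1,\dots,v_m\in T_{k_0}M$ with
$$1\leq\partial_{v_\ell}h_\ell(k_0)\leq\kappa,\qquad 1\leq\ell\leq m.$$
We set
$$\kappa_*(\lambda)=\inf\{\kappa\geq1,\ \text{all the points of }p^{-1}(\lambda)\text{ are $\kappa$-regular}\},\qquad \tau_*=\{\lambda,\ \kappa_*(\lambda)=+\infty\}.$$
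\end{definition}

\begin{theorem}\label{th:main}
Let $H_0$ be smoothly fibered.
\begin{enumerate}[a)]
\item The function $\kappa_*$ is upper semicontinuous and equals $1$ almost everywhere, so $\tau_*$ is closed and has measure zero. If $H_0$ is analytically fibered, $\kappa_*=1$ outside $\tau$, so $\tau_*\subset\tau$.
\item Let $I\subset\R\setminus\tau_*$ be compact, let $\tilde I\supset I$ be open and let $\kappa>\max_I\kappa_*$. There is an operator $A_I$, essentially self-adjoint on $\mathcal D$, such that:
\begin{enumerate}[i)]
\item $1_I(H_0)\leq[H_0,iA_I]\leq\kappa\,1_{\tilde I}(H_0)$;
\item all the $\ad^j_{A_I}(H_0)$, $j\geq1$, are bounded and $H_0\in\mathcal C^\infty(A_I)$;
\item $A_I$ is a first order differential operator with coefficients in $\Cc(M;\mathcal L(\F))$, and $A_I=\chi(H_0)A_I=A_I\chi(H_0)$ for some $\chi\in\Cc(\tilde I)$.
\end{enumerate}
\item Conversely, let $A$ be a pseudodifferential operator of order one, symmetric on $\mathcal D$, and let $J$ be a bounded open interval. Suppose that there are a compact self-adjoint operator $\mathcal K$ and constants $c_1\in(0,+\infty)$, $c_2\in[c_1,+\infty]$ such that
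\begin{equation}\label{eq:conv}
c_1\|u\|^2-\langle u,\mathcal Ku\rangle\leq\langle u,[H_0,iA]u\rangle\leq c_2\|u\|^2+\langle u,\mathcal Ku\rangle
\end{equation}
for all $u\in\mathcal D$ with $u=1_J(H_0)u$. Then $J\cap\tau_*=\emptyset$, and $\kappa_*\leq c_2/c_1$ on $J$.
\end{enumerate}
\end{theorem}

In c) the symbols are operator valued and of class $S^1_{1,0}$ in local trivializations, and $c_2=+\infty$ means that no upper bound is assumed. For analytic $H_0$ and $I\Subset\R\setminus\tau$, part b) applies with any $\kappa>1$. It contains the result of \cite{NiGe} and proves the original statement of \cite{GeNi}. The conjugate operator can also be made independent of $I$.

\begin{theorem}\label{th:one}
Let $H_0$ be smoothly fibered.
\begin{enumerate}[a)]
\item There is a first order differential operator $A$ with smooth coefficients, essentially self-adjoint on $\mathcal D$, such that all the $\ad_A^j(H_0)$, $j\geq1$, are bounded, $H_0\in\mathcal C^\infty(A)$, and for every compact $I\subset\R\setminus\tau_*$
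$$[H_0,iA]\geq c_I1_I(H_0)\quad\text{with }c_I>0.$$
\item Assume that $H_0$ is analytically fibered. Let $f\geq0$ be continuous and compactly supported, with $f(\lambda)=O(|\lambda-\lambda_0|^N)$ for all $\lambda_0\in\tau_*$ and all $N$. Then $A$ can be chosen so that in addition $[H_0,iA]\geq f(H_0)$.
\end{enumerate}
\end{theorem}

One would like to reach $\kappa=1$ in the first theorem and a finite order of vanishing in the second. Both are impossible in general.

\begin{proposition}\label{pr:sharp}
There is a $2\times2$ matrix $H_0(k)$ of trigonometric polynomials on $\mathbb T^3$ such that, for every first order differential operator $A$ with smooth coefficients:
\begin{enumerate}[(1)]
\item the identity $1_J(H_0)[H_0,iA]1_J(H_0)=1_J(H_0)$ fails for every open interval $J$ which meets $(-1,1)$;
\item if $\ad_A(H_0)$ and $\ad^2_A(H_0)$ are bounded and $[H_0,iA]\geq f(H_0)$ with $f\geq0$ continuous, then $f(\lambda)=O(|\lambda|^N)$ as $\lambda\to0$, for all $N$.
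\end{enumerate}
\end{proposition}

With a single summand, the positivity in Definition~\ref{de:reg} is Ivrii's microhyperbolicity condition \cite{Ivr}. It also appears in the Morse theory of eigenvalues of Berkolaiko and Zelenko \cite{BeZe}. Our local operators are of the type used in \cite{GeNi}. From \cite{NiGe} we take the idea of modifying them so that they commute with all neighboring projections, and the comparison of radii in a covering by balls. The main new difficulty is that the summands $h_\ell$ do not come from spectral projections, so those of different charts need not commute. This is solved in Section~\ref{sec:comm}. Sections~\ref{sec:AI} and~\ref{sec:nec} prove parts b) and c) of Theorem~\ref{th:main}, Section~\ref{sec:one} proves Theorem~\ref{th:one}, and Proposition~\ref{pr:sharp} is the second example of Section~\ref{sec:ex}.

\section{Preliminaries and notations}

\subsection{First order operators and blocks}

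Fix a smooth proper function $\varrho:M\to[0,+\infty)$, a riemannian metric such that $|d\varrho|\leq1$, and a unitary connection $\nabla$ on $\F$. A \emph{section} is a smooth section of $\mathcal L(\F)$. We denote by $\|T\|_r$ the sum of the uniform norms of the covariant derivatives of $T$ of order at most $r$. A first order operator is written $A=B\cdot\nabla+B_0$, and we set $\|A\|_r=\|B\|_r+\|B_0\|_r$. Its principal symbol is $T^*M\ni\xi\mapsto B(\xi)$. If a section $T$ commutes with this symbol, then
\begin{equation}\label{eq:comm}
[A,T]=B\cdot(\nabla T)+[B_0,T]
\end{equation}
is again a section.

If the ends of a bounded interval $J$ avoid $\Spec H_0(k_0)$, Cauchy's formula shows that $1_J(H_0)$ and $H_01_J(H_0)$ are smooth and of finite rank near $k_0$. They are analytic in the analytic case. This reduces the functional calculus locally to that of a matrix $h(k)$. By Duhamel's formula for $e^{ith(k)}$ and assumption (iv), $\chi(H_0)$ is a compactly supported section for $\chi\in\Cc(\R)$. For $\chi$ supported in a fixed bounded set,
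\begin{equation}\label{eq:fc}
\|\chi(H_0)\|_r\leq C_r\int(1+|t|)^r|\hat\chi(t)|\,dt.
\end{equation}
A section or differential operator $T$ is \emph{localized} in a compact set $E\subset\R$ if $T=\chi(H_0)T=T\chi(H_0)$ whenever $\chi\in\Cc(\R)$ equals $1$ on $E$. Then $[H_0,T]$ stands for $[\phi(H_0),T]$ with $\phi(\lambda)=\lambda\chi(\lambda)$.

\begin{definition}
A \emph{block} $(\omega,P)$ consists of an open set $\omega\subset M$ and a section $P$ of orthogonal projections over $\omega$, which commutes with $H_0$ and is localized in some compact set. It is \emph{spectral} if each $P(k)$ is a spectral projection of $H_0(k)$. A family of blocks is \emph{commuting} if $[P_\alpha,P_\beta]=0$ on $\omega_\alpha\cap\omega_\beta$ for all $\alpha,\beta$.

A \emph{monotone block} $(\omega,P,D)$ of type $(a,b)$ is a block together with an antisymmetric first order operator $D=PDP$ on $\omega$, with principal symbol $\xi(X)P$ for a real vector field $X$, such that
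$$aP\leq[D,H_0]\leq bP\quad\text{on }\omega.$$
\end{definition}

Spectral blocks commute with all blocks.

\subsection{Regular points}

Let $h$ be a local matrix at $(k_0,\lambda_0)$. We shall often use the following identity. If $w(k)$ is a smooth family of isometries and the range of $w(k_1)$ lies in $\ker(h(k_1)-\lambda_1)$, then
\begin{equation}\label{eq:frame}
\partial_v(w^*hw)(k_1)=w^*(\partial_vh)w+\lambda_1\partial_v(w^*w)=w^*(\partial_vh)w\quad\text{at }k_1.
\end{equation}
In particular the operator $\partial_vh(k_0)$ on $\ker(H_0(k_0)-\lambda_0)$ does not depend on the frame.

Let $\mathfrak C$ be the set of values $T(k_0)$, where $T$ is a smooth matrix function commuting with $h(k)$ for all $k$ near $k_0$. It is a finite dimensional unital $*$-algebra.

\begin{lemma}\label{le:centre}
\begin{enumerate}[(1)]
\item $\partial_vh(k_0)$ commutes with $\mathfrak C$ for all $v$.
\item Given orthogonal projections $Z_1,\dots,Z_m\in\mathfrak C$ with sum $1$, there is a frame in which $h=\bigoplus_\ell h_\ell$ near $k_0$ and the $\ell$-th summand at $k_0$ is $\Ran Z_\ell$.
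\item If $(k_0,\lambda_0)$ is $\kappa$-regular, the decomposition of Definition~\ref{de:reg} can be chosen so that its projections at $k_0$ are central in $\mathfrak C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), differentiate $[T,h]=0$ at $k_0$, where $h$ is scalar. For (2), extend $\sum_\ell\ell Z_\ell$ to a smooth hermitian $T(k)$ commuting with $h(k)$. Then take frames of the spectral subspaces of $T(k)$ associated with the eigenvalues close to $1,\dots,m$.

For (3), let $\Pi_\ell\in\mathfrak C$ be the projections at $k_0$ of a given decomposition, and let $Z$ be a minimal central projection of $\mathfrak C$. Choose $\ell$ with $Z\Pi_\ell\neq0$. Set $V=\partial_{v_\ell}h(k_0)$ and $Q=1_{[1,\kappa]}(V)$, so that $Q\Pi_\ell=\Pi_\ell$. By (1), the set $\{T\in Z\mathfrak C,\ QT=T\}$ is a two-sided ideal of the simple algebra $Z\mathfrak C$. It contains $Z\Pi_\ell\neq0$, hence it contains $Z$. This means $Z\leq ZV\leq\kappa Z$. Apply (2) to the minimal central projections and use \eqref{eq:frame}.
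\end{proof}

Let $\tau_1\supset\tau_*$ be the set of $\lambda$ such that some point $(k,\lambda)\in\Sigma$ has no vector $v$ with $\partial_vh(k)>0$, where $h$ is a local matrix at that point.

\begin{proposition}\label{pr:sard}
Theorem~\ref{th:main}-a) holds. The set $\tau_1$ is closed and has measure zero, and $\tau_1\subset\tau$ in the analytic case. If every point of $p^{-1}(\lambda)$ is $\kappa$-regular for some $\kappa$ depending on the point, then $\lambda\notin\tau_*$.
\end{proposition}

\begin{proof}
Let $(k_0,\lambda_0)$ be $\kappa$-regular and let $\kappa'>\kappa$. After a slight dilation of the $v_\ell$, extended as constant vectors in a chart, we have $1\leq\partial_{v_\ell}h_\ell(k)\leq\kappa'$ near $k_0$. At a nearby point $(k_1,\lambda_1)\in\Sigma$ a local matrix is $\bigoplus_\ell w_\ell^*h_\ell w_\ell$, where $w_\ell$ is a frame for the cluster of $h_\ell$ at $\lambda_1$. By \eqref{eq:frame} this point is $\kappa'$-regular, and it needs only one summand if $(k_0,\lambda_0)$ does. Since $p$ is proper, we obtain the semicontinuity of $\kappa_*$, the closedness of $\tau_1$, and the last assertion.

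Now let $h$ be a local matrix of size $\mu$, defined on $\omega$ from an interval $J$. The points of multiplicity $\mu$ in $\omega\times J$ are the zeros of
$$G(k,\lambda)=h(k)-\lambda\,\mathrm{Id}\in\R^{\mu^2}.$$
At such a point, $(v,1)\in\ker dG$ means $\partial_vh(k)=\mathrm{Id}$. For a set $e$ of components of $G$, let $N_e$ be the submanifold where these components vanish and have independent differentials. Every zero of $G$ lies in some $N_e$ whose tangent space at that point is $\ker dG$. If $\lambda$ is not a critical value of any of the functions $\lambda|_{N_e}$, this kernel therefore contains a vector $(v,1)$. Countably many sets $\omega\times J$ with matrices of size $\mu$ cover the points of multiplicity $\mu$. By Sard's theorem, for almost every $\lambda$, each point of $p^{-1}(\lambda)$ has a vector $v$ with $\partial_vh(k)=\mathrm{Id}$.

In the analytic case, the stratum through a point $(k,\lambda)\in\Sigma$ is locally contained in $\{G=0\}$. If $\lambda\notin\tau$ it has a tangent vector $(v,1)$, and the same conclusion holds.
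\end{proof}

\subsection{Removing off-diagonal terms}

The next lemma is a product form of the modification of connections in \cite[Section~3]{NiGe}. We shall apply it to projections as well as to first order operators.

\begin{lemma}\label{le:pinch}
Let $(\omega_\beta,P_\beta)_{1\leq\beta\leq m}$ be a commuting family of blocks, let $\theta_\beta\in\Cc(\omega_\beta;[0,1])$ and set $S_\beta=2P_\beta-1$. For a differential operator $T$ on an open subset of $M$ define
$$\Phi_\beta(T)=\Big(1-\frac{\theta_\beta}2\Big)T+\frac{\theta_\beta}2S_\beta TS_\beta=T+\theta_\beta S_\beta[T,P_\beta],\qquad\Phi=\Phi_1\circ\dots\circ\Phi_m.$$
Then $\Phi(T)$ commutes with $P_\beta$ in the interior of $\{\theta_\beta=1\}$, and
\begin{equation}\label{eq:tele}
\Phi(T)-T=\sum_{\beta=1}^m\Phi_1\circ\dots\circ\Phi_{\beta-1}\big(\theta_\beta S_\beta[T,P_\beta]\big).
\end{equation}
On sections, $\Phi_\beta$ acts in each fiber as a contraction which commutes with the adjoint. It preserves commutation with $H_0$ and localization in a given set.
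\end{lemma}

\begin{proof}
The $\Phi_\beta$ commute with each other because the $S_\beta$ do. Where $\theta_\beta=1$ we may thus write $\Phi(T)=\frac12(T'+S_\beta T'S_\beta)$, which commutes with $S_\beta$. Formula \eqref{eq:tele} is a telescopic sum. The rest holds because $S_\beta$ is a self-adjoint unitary commuting with $H_0$.
\end{proof}

\section{Commuting families of monotone blocks}\label{sec:comm}

We first cover $p^{-1}(I)$ by blocks which almost commute, and then correct them. The constant in the correction must not depend on the number of blocks.

\begin{lemma}\label{le:correct}
Define $C_1=0$ and $C_n=2(n-1)(1+2C_{n-1})$. Let $(\omega_\alpha,P_\alpha)$ be a finite family of blocks, divided into $n$ classes within each of which the $\omega_\alpha$ are pairwise disjoint. Assume $\|[P_\alpha,P_\beta]\|\leq\eta$ on all the intersections, with $C_n\eta<1$. Let $F_\alpha\subset\omega_\alpha$ be compact. Then there is a commuting family of blocks $(\tilde\omega_\alpha,\tilde P_\alpha)$ with
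$$F_\alpha\subset\tilde\omega_\alpha\subset\omega_\alpha,\qquad\|\tilde P_\alpha-P_\alpha\|\leq C_n\eta\quad\text{on }\tilde\omega_\alpha,$$
and $\tilde P_\alpha$ is localized in the same set as $P_\alpha$.
\end{lemma}

\begin{proof}
There is nothing to do for $n=1$. Suppose that the first $n-1$ classes have been corrected. For $\beta$ in these classes take $\theta_\beta\in\Cc(\tilde\omega_\beta;[0,1])$ equal to $1$ near $F_\beta$, and form $\Phi$ with the $\tilde P_\beta$. For $\alpha$ in the last class set $T_\alpha=\Phi(P_\alpha)$. At each point at most $n-1$ of the $\theta_\beta$ are nonzero, and $\|[P_\alpha,\tilde P_\beta]\|\leq(1+2C_{n-1})\eta$. By \eqref{eq:tele},
$$\|T_\alpha-P_\alpha\|\leq C_n\eta/2<1/2.$$
Thus the spectrum of the self-adjoint section $T_\alpha$ lies within $C_n\eta/2$ of $\{0,1\}$. The projection $\tilde P_\alpha=1_{(1/2,+\infty)}(T_\alpha)$ is smooth on $\tilde\omega_\alpha=\omega_\alpha$ and lies within $C_n\eta$ of $P_\alpha$. It commutes with $H_0$ and is localized like $P_\alpha$. It also commutes with $\tilde P_\beta$ in the interior of $\{\theta_\beta=1\}$, which we take as the new $\tilde\omega_\beta$.
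\end{proof}

\begin{proposition}\label{pr:cover}
Let $I,\tilde I,\kappa$ be as in Theorem~\ref{th:main}-b). There are a finite commuting family of monotone blocks $(\omega_\alpha,P_\alpha,D_\alpha)$ and real functions $g_\alpha\in\Cc(\omega_\alpha)$ such that:
\begin{enumerate}[(1)]
\item $P_\alpha$ is localized in a compact subset of $\tilde I$;
\item the type $(a_\alpha,b_\alpha)$ satisfies $1<a_\alpha\leq b_\alpha<\kappa$;
\item $1_I(H_0)\leq\sum_\alpha g_\alpha^2P_\alpha\leq1_{\tilde I}(H_0)$.
\end{enumerate}
If $I\cap\tau_1=\emptyset$ and the condition $b_\alpha<\kappa$ is dropped, the blocks can be taken spectral.
\end{proposition}

\begin{proof}
Let $K_I$ be the projection of $p^{-1}(I)$ on $M$. It is compact. Let $\nu$ bound the rank of $1_I(H_0(k))$, and set $n=(d+1)\nu$. Fix $\eta>0$ with $\nu C_n\eta<1$, and fix $\kappa'$ with $\max_I\kappa_*<\kappa'<\kappa$.

\emph{Step 1: local blocks.} Let $k_0\in K_I$. At each eigenvalue of $H_0(k_0)$ in $I$ use the decomposition of Lemma~\ref{le:centre}-(3) with the constant $\kappa'$. Near $k_0$ this gives at most $\nu$ mutually orthogonal blocks $P_{k_0,\ell}$, localized in compact subsets of $\tilde I$. Their sum $\pi_{k_0}$ is a spectral block, and
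$$1_I(H_0)\leq\pi_{k_0}\leq1_{\tilde I}(H_0)\quad\text{near }k_0.$$
Let $X$ be a vector field with $X(k_0)=tv_\ell$, where $1<t<\kappa/\kappa'$. On the range of $P_{k_0,\ell}$ let $D_{k_0,\ell}$ act as $X+\frac12\dive X$ on the components in the chosen frame, the divergence being relative to $dv$. Extend it by zero on the orthogonal complement. Its commutator with $H_0$ is $Xh_\ell$. Near $k_0$ we thus have monotone blocks which satisfy (2). Centrality gives the key property
\begin{equation}\label{eq:central}
[P_{k_0,\ell}(k_0),Q(k_0)]=0\quad\text{for every block $Q$ defined near }k_0.
\end{equation}
Indeed $Q$ commutes with each cluster projection, and its restriction to the cluster has its value at $k_0$ in $\mathfrak C$.

\emph{Step 2: almost commutation.} With finitely many trivializations and a quadratic partition of unity, embed $\F$ isometrically in a trivial bundle near $K_I$. Sections become norm continuous functions with values in a fixed $C^*$-algebra. For each $k_0\in K_I$ choose $r(k_0)>0$ such that the conclusions of Step~1 hold on the ball $B(k_0,2r(k_0))$, and such that
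$$\|P_{k_0,\ell}(k)-P_{k_0,\ell}(k_0)\|\leq\eta/6\quad\text{on this ball}.$$
Suppose $k\in B(k_0,r(k_0))\cap B(k_1,r(k_1))$ with $r(k_1)\leq r(k_0)$. Then $k_1\in B(k_0,2r(k_0))$. By \eqref{eq:central} at $k_1$, the projections $P_{k_0,\ell}(k_1)$ and $P_{k_1,\ell'}(k_1)$ commute. Hence
$$\|[P_{k_0,\ell}(k),P_{k_1,\ell'}(k)]\|\leq2\cdot\frac{2\eta}6+2\cdot\frac\eta6=\eta.$$

\emph{Step 3: correction.} The covering of $K_I$ by the balls $B(k_0,r(k_0))$ has a finite open refinement $(\omega_j)$ made of $d+1$ families of pairwise disjoint sets. To see this, take a fine triangulation and the open stars of the vertices of its barycentric subdivision, sorted by the dimension of the corresponding simplex. Each $\omega_j$ inherits objects $P_{j,\ell}$, $D_{j,\ell}$, $\pi_j$ from a ball containing it. Choose real $g_j\in\Cc(\omega_j)$ with $\sum g_j^2\leq1$, with equality on $K_I$.

The blocks $(\omega_j,P_{j,\ell})$ fall into $n$ classes, indexed by the family of $\omega_j$ and by $\ell$. Lemma~\ref{le:correct} gives commuting blocks $\tilde P_{j,\ell}$ defined near $\supp g_j$. There $\pi_j-\sum_\ell\tilde P_{j,\ell}$ is an integer combination of commuting projections, of norm at most $\nu C_n\eta<1$. It therefore vanishes, and
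$$\sum_{j,\ell}g_j^2\tilde P_{j,\ell}=\sum_jg_j^2\pi_j,$$
which gives (3).

It remains to transport the operators. Drop the indices. Since $\|\tilde P-P\|<1$, the Sz.-Nagy formula \cite[I.4.6 and I.6.8]{Kat}
$$W=\big(1-(\tilde P-P)^2\big)^{-1/2}\big(\tilde PP+(1-\tilde P)(1-P)\big)$$
defines a unitary section with $WPW^*=\tilde P$. It commutes with $H_0$. So $\tilde D=WDW^*$ satisfies $[\tilde D,H_0]=W[D,H_0]W^*$, and $\tilde P,\tilde D$ form a monotone block of the same type as $P,D$.

If $I\cap\tau_1=\emptyset$, carry out Step~1 with the cluster projections themselves and take any finite subcovering. No correction is needed.
\end{proof}

\section{The operator $A_I$}\label{sec:AI}

In this section $(\omega_\alpha,P_\alpha,D_\alpha)$ is a finite or countable commuting family of monotone blocks, of types $(a_\alpha,b_\alpha)$. We assume that $P_\alpha$ is localized in a compact set $E_\alpha$, and that each $E_\alpha$ meets only finitely many $E_\beta$. We are given real functions $g_\alpha\in\Cc(\omega_\alpha)$, and we choose $\theta_\alpha\in\Cc(\omega_\alpha;[0,1])$ equal to $1$ on an open neighborhood $\omega'_\alpha$ of $\supp g_\alpha$.

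Let $\mathcal A$ be the algebra of sections over $M$ which commute with $P_\alpha$ on $\omega'_\alpha$ for every $\alpha$. A first order operator $A$ is \emph{adapted} if it has this same commutation property, and if its principal symbol commutes with $\mathcal A$. Adapted operators form a vector space. By \eqref{eq:comm} and the Jacobi identity,
\begin{equation}\label{eq:stable}
[A,\mathcal A]\subset\mathcal A\quad\text{when $A$ is adapted}.
\end{equation}
Since $\phi(H_0)\in\mathcal A$ for $\phi\in\Cc(\R)$, we also have $[H_0,A]\in\mathcal A$ when $A$ is adapted and localized.

\begin{proposition}\label{pr:glue}
For each $\alpha$ and each $\varepsilon>0$ there is a symmetric adapted operator $A_\alpha$, localized in $E_\alpha$ and with coefficients supported in $\supp g_\alpha$, such that
$$(a_\alpha-\varepsilon)g_\alpha^2P_\alpha\leq[H_0,iA_\alpha]\leq(b_\alpha+\varepsilon)g_\alpha^2P_\alpha.$$
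\end{proposition}

\begin{proof}
Form $\Phi$ with the finitely many blocks $\beta$ such that $E_\beta\cap E_\alpha\neq\emptyset$. The principal symbol $\xi(X_\alpha)P_\alpha$ of $D_\alpha$ commutes with each $P_\beta$. Hence $S_\beta[D_\alpha,P_\beta]=\frac12(S_\beta D_\alpha S_\beta-D_\alpha)$ is an antisymmetric section. By \eqref{eq:tele},
$$\Phi(D_\alpha)=D_\alpha+L_\alpha,\qquad L_\alpha=P_\alpha L_\alpha P_\alpha=-L_\alpha^*,$$
where $L_\alpha$ is a section over $\omega_\alpha$. The operator $\Phi(D_\alpha)$ commutes with $P_\beta$ on $\omega_\alpha\cap\omega'_\beta$ for every $\beta$. This follows from Lemma~\ref{le:pinch} if $E_\beta$ meets $E_\alpha$, and from $P_\alpha P_\beta=0$ otherwise.

The term $[L_\alpha,H_0]$ may destroy positivity, and we make it small by a partition of unity in energy. Fix a real $\psi\in\Cc((-1,1))$ with $\sum_{j\in\Z}\psi(\cdot-j)^2=1$. Set
$$\sigma=\frac{\varepsilon}{1+\sup_{\supp g_\alpha}\|L_\alpha\|},\qquad\psi_j(\lambda)=\psi(2\lambda/\sigma-j),$$
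and define the finite sum
\begin{equation}\label{eq:Aalpha}
A_\alpha=i\sum_jg_\alpha\psi_j(H_0)(D_\alpha+L_\alpha)\psi_j(H_0)g_\alpha.
\end{equation}
It is symmetric, and it commutes with each $P_\beta$ on $\omega'_\beta$. Because $\sum\psi_j^2=1$, its principal symbol is $ig_\alpha^2\xi(X_\alpha)P_\alpha$, which commutes with $\mathcal A$. So $A_\alpha$ is adapted. Its commutator is
$$[H_0,iA_\alpha]=g_\alpha^2\sum_j\psi_j(H_0)\big([D_\alpha,H_0]+[L_\alpha,H_0]\big)\psi_j(H_0).$$
The terms containing $D_\alpha$ add up to an operator between $a_\alpha g_\alpha^2P_\alpha$ and $b_\alpha g_\alpha^2P_\alpha$. The function $\psi_j$ is supported in an interval $J$ of length $\sigma$. If $c$ is its center and $Q=1_J(H_0(k))$, then on $\supp g_\alpha$
$$\|Q[L_\alpha,H_0]Q\|=\|[QL_\alpha Q,(H_0-c)Q]\|\leq\sigma\|L_\alpha\|\leq\varepsilon.$$
Thus $\pm\psi_j(H_0)[L_\alpha,H_0]\psi_j(H_0)\leq\varepsilon\psi_j(H_0)^2P_\alpha$ there. Summing over $j$ concludes the proof.
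\end{proof}

We recall from \cite[Chapters~5 and~6]{ABG} that a bounded operator $T$ is in $\mathcal C^1(A)$ exactly when the form $[A,T]$ on $D(A)$ is bounded, that the bounded operators of class $\mathcal C^j(A)$ form an algebra, and that $H_0\in\mathcal C^j(A)$ means $(H_0+i)^{-1}\in\mathcal C^j(A)$.

\begin{lemma}\label{le:sum}
Let $r\geq1$ and let $A_n$ be symmetric, adapted and localized operators with
$$\sum_n\big(\|A_n\|_r+\|[H_0,A_n]\|_r\big)<\infty.$$
Then $A=\sum A_n$ has $\mathcal C^r$ coefficients and is essentially self-adjoint on $\mathcal D$. Moreover $H_0\in\mathcal C^{r+1}(A)$, $[H_0,iA]=\sum[H_0,iA_n]$, and $\ad_A^j(H_0)$ is bounded for $1\leq j\leq r+1$.
\end{lemma}

\begin{proof}
Let $u\in D(A^*)$, and let $\zeta_m=\zeta(\varrho/m)$ with $\zeta\in\Cc(\R)$ equal to $1$ near $0$. The principal symbol $B$ of $A$ is bounded, so
$$A^*(\zeta_mu)=\zeta_mA^*u+B(d\zeta_m)u\longrightarrow A^*u.$$
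By a partition of unity, it remains to approximate in graph norm an element of $D(A^*)$ with compact support in a chart. This is done by mollification, thanks to Friedrichs' lemma \cite{Fri}: the commutator of a mollifier with a first order operator with $\mathcal C^1$ coefficients tends to zero strongly in $L^2$. The usual proof of that lemma applies to Hilbert space valued functions. So $A$ is essentially self-adjoint.

Let $A^{(n)}$ be the partial sums. By \eqref{eq:stable}, all the $T_j^{(n)}=\ad^j_{A^{(n)}}([H_0,A^{(n)}])$ belong to $\mathcal A$, and they are computed recursively by \eqref{eq:comm}. Hence, for $0\leq j\leq r$, $T_j^{(n)}$ converges in the norm $\|\cdot\|_{r-j}$ to some $T_j$. Set $R=(H_0+i)^{-1}$. The identities
$$[A^{(n)},T_j^{(n)}]=T^{(n)}_{j+1}\quad(j<r),\qquad[A^{(n)},R]=RT_0^{(n)}R$$
pass to the limit as forms on the core $\mathcal D$. So $T_0\in\mathcal C^r(A)$, $R\in\mathcal C^1(A)$ and $[A,R]=RT_0R$. This identifies $[H_0,A]$ with $T_0$ and gives $R\in\mathcal C^{r+1}(A)$ by induction.
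\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}-b)]
Take the finite family of Proposition~\ref{pr:cover}. Apply Proposition~\ref{pr:glue} with $\varepsilon\leq\min_\alpha\min(a_\alpha-1,\kappa-b_\alpha)$, and set $A_I=\sum_\alpha A_\alpha$. Then
$$1_I(H_0)\leq\sum_\alpha g_\alpha^2P_\alpha\leq[H_0,iA_I]\leq\kappa\sum_\alpha g_\alpha^2P_\alpha\leq\kappa1_{\tilde I}(H_0).$$
Property iii) holds with any $\chi\in\Cc(\tilde I)$ equal to $1$ on $\bigcup E_\alpha$. Lemma~\ref{le:sum}, for all $r$, gives ii) and the essential self-adjointness.
\end{proof}

\section{Optimality of the set of thresholds}\label{sec:nec}

We prove Theorem~\ref{th:main}-c). The commutator in \eqref{eq:conv} is the real form
$$q(u)=i\langle H_0u,Au\rangle-i\langle Au,H_0u\rangle,$$
the scalar product being antilinear on the left. Fix $(k_0,\lambda_0)\in\Sigma$ with $\lambda_0\in J$. Write the identity of $\mathfrak C$ as a sum of minimal projections $Z_\ell$, so that $Z_\ell\mathfrak CZ_\ell=\C Z_\ell$. Let $h=\bigoplus h_\ell$ be the local matrix given by Lemma~\ref{le:centre}-(2).

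We work in a small coordinate ball $\omega$ around $k_0$ on which $\Spec h(k)\subset J$. The frame, normalized by the density, identifies $L^2(\omega,dk;\C^\mu)$ with a subspace of $\Ran1_J(H_0)$. On $\Cc(\omega;\C^\mu)$ the form of $A$ is that of a symmetric operator $a(k,-i\partial_k)$, with a matrix symbol $a\in S^1_{1,0}$. Symmetry implies $a-a^*\in S^0_{1,0}$. Put $a^s=(a+a^*)/2$ and $b_j=-\partial_{\xi_j}a$. For fixed $u\in\Cc(\omega;\C^\mu)$, Taylor's formula gives, uniformly in $k$,
$$e^{-ik\cdot\xi}a(k,-i\partial_k)(e^{ik\cdot\xi}u)=a(k,\xi)u+i\sum_jb_j(k,\xi)\partial_ju+O\big((1+|\xi|)^{-1}\big).$$
Apply this to $u$ and to $hu$, and take real parts:
\begin{equation}\label{eq:exp}
q(e^{ik\cdot\xi}u)=\langle u,i[h,a^s(\cdot,\xi)]u\rangle+\mathrm{Re}\sum_j\big\langle u,\,b_j(\partial_jh)u-[h,b_j]\partial_ju\big\rangle+O\big((1+|\xi|)^{-1}\big).
\end{equation}
By Ascoli's theorem there is a sequence $\xi_n\to\infty$ along which each $b_j(\cdot,\xi_n)$ converges in $\mathcal C^\infty(\omega)$ to a limit $B_j$. The matrices $B_j(k)$ are hermitian.

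\emph{Step 1: $B_j$ commutes with $h$.} For a real $\varphi\in\Cc(\omega)$ consider the hermitian matrix
$$m(\xi)=\int\varphi(k)^2\,i[h(k),a^s(k,\xi)]\,dk.$$
Use \eqref{eq:exp} with $u=\varphi e$, $e\in\C^\mu$. The lower bound in \eqref{eq:conv} shows that $m(\xi)$ is bounded from below uniformly in $\xi$. Its trace is zero, so it is uniformly bounded. On the other hand $\partial_\xi^2a=O(|\xi|^{-1})$. If $e_j$ is the $j$-th coordinate vector of $\R^d$, it follows that for each $t\in\R$
$$m(\xi_n+te_j)-m(\xi_n)\longrightarrow-t\int\varphi^2\,i[h,B_j]\,dk.$$
The limit is bounded in $t$, hence zero. Since $\varphi$ is arbitrary, $[h,B_j]=0$ on $\omega$.

In particular $B_j(k_0)\in\mathfrak C$. By minimality, the $\ell$-th diagonal block $B_j^\ell$ of $B_j$ equals at $k_0$ a real scalar $v_{\ell,j}$. Set $v_\ell=(v_{\ell,j})_j\in\R^d$.

\emph{Step 2: a trace inequality.} Let $\chi\in\Cc(\R)$ be real. Apply \eqref{eq:conv} and \eqref{eq:exp} with $\xi=\xi_n$ and $u=\varphi\chi(h_\ell)e$, and sum over $e$ in an orthonormal basis of the $\ell$-th summand. The first terms of \eqref{eq:exp} add up to zero, because $\chi(h_\ell)$ commutes with $h_\ell$. As $n\to\infty$ the terms containing $[h,b_j]$ tend to zero by Step~1. So do those containing $\mathcal K$, since $e^{ik\cdot\xi_n}u\to0$ weakly. As $\varphi$ is arbitrary, we get at every point of $\omega$
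\begin{equation}\label{eq:trace}
c_1\Tr\chi(h_\ell)^2\leq\mathrm{Re}\Tr\Big(\chi(h_\ell)^2\sum_jB_j^\ell\,\partial_jh_\ell\Big)\leq c_2\Tr\chi(h_\ell)^2.
\end{equation}

\emph{Step 3: conclusion.} Let $c<c_1$. We have $|\Tr(\chi(h_\ell)^2T)|\leq\|T\|\Tr\chi(h_\ell)^2$ for every matrix $T$, and $B_j^\ell(k)\to v_{\ell,j}$ as $k\to k_0$. So \eqref{eq:trace} implies
$$\Tr\big(\chi(h_\ell)^2(\partial_{v_\ell}h_\ell-c)\big)\geq0$$
on a neighborhood of $k_0$ which does not depend on $\chi$. Set $G(t)=h_\ell(k_0+tv_\ell)-ct$. Translating $\chi$, we find $t_0>0$ such that $\Tr(\chi(G)^2G')\geq0$ on $[0,t_0]$ for all $\chi$.

Take $\chi$ supported in $(-\infty,\lambda_0)$ and set $F(s)=-\int_s^\infty\chi^2$. The function $\Tr F(G(t))$ is nonpositive, vanishes at $t=0$, and has derivative $\Tr(\chi(G)^2G')\geq0$. It thus vanishes on $[0,t_0]$. As this holds for all such $\chi$, we get $G(t)\geq\lambda_0=G(0)$. Hence $\partial_{v_\ell}h_\ell(k_0)\geq c$.

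If $c_2<\infty$, the same argument applies to $c't-h_\ell(k_0+tv_\ell)$ for $c'>c_2$. Altogether
$$c_1\leq\partial_{v_\ell}h_\ell(k_0)\leq c_2.$$
With the vectors $v_\ell/c_1$, the point $(k_0,\lambda_0)$ is $\kappa$-regular for some finite $\kappa\leq c_2/c_1$. The last assertion of Proposition~\ref{pr:sard} completes the proof. \qed

\section{One operator for all energies}\label{sec:one}

\subsection{The smooth case}

\begin{proof}[Proof of Theorem~\ref{th:one}-a)]
In each connected component of $\R\setminus\tau_*$ choose an increasing sequence $(t_j)_{j\in\Z}$ which tends to the two ends and avoids the closed null set $\tau_1$. Let $I_{2j}$ be pairwise disjoint compact intervals centered at the $t_j$ and avoiding $\tau_1$. Let $I_{2j+1}$ be the closed interval between $I_{2j}$ and $I_{2j+2}$. Set
$$\tilde I_{2j}=(t_{j-1},t_{j+1}),\qquad\tilde I_{2j+1}=(t_j,t_{j+1}).$$
Apply Proposition~\ref{pr:cover} to each of these \emph{windows} $(I_j,\tilde I_j)$, with spectral blocks for the even ones. The sets $\tilde I_j$ of distinct odd windows are disjoint. So all the blocks together form a commuting family, and it satisfies the assumptions of Section~\ref{sec:AI}.

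Number the windows of all the components by $n\in\mathbb N$. Let $A_n$ be the sum of the operators of Proposition~\ref{pr:glue} over the blocks of the $n$-th window, with $\varepsilon=a_\alpha-1$. Then $A_n$ is adapted to the whole family and $[H_0,iA_n]\geq1_{I_n}(H_0)$. Put
\begin{equation}\label{eq:cn}
M_{n,r}=\|A_n\|_r+\|[H_0,A_n]\|_r,\qquad c_n=2^{-n}(1+M_{n,n})^{-1}.
\end{equation}
Lemma~\ref{le:sum} applies to $A=\sum c_nA_n$ for every $r$, and $[H_0,iA]\geq\sum c_n1_{I_n}(H_0)$. Finally, every compact subset of $\R\setminus\tau_*$ is covered by finitely many $I_n$.
\end{proof}

\subsection{Polynomial bounds in the analytic case}

Assume now that $H_0$ is analytically fibered. For $\lambda_0\in\tau_*$ and small $\delta>0$ set
$$I_\delta=\{\delta/2\leq|\lambda-\lambda_0|\leq\delta\},\qquad\tilde I_\delta=\{\delta/4<|\lambda-\lambda_0|<2\delta\}.$$
A family of functions, sections or operators depending on $\delta$ is called \emph{tempered} if, for each $r$, its $\mathcal C^r$ norms are $O(\delta^{-N_r})$ for some $N_r$, uniformly in the other indices.

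We use a form of the \L ojasiewicz inequality due to van den Dries \cite{Dri}. The structure $\R_{an}$, which is the real field together with the restrictions to compact cubes of analytic functions, is polynomially bounded. In particular a positive function $\epsilon(\delta)$, defined for small $\delta>0$ by a first order formula in $\R_{an}$, satisfies $\epsilon(\delta)>\delta^N$ near $0$ for some $N$.

\begin{lemma}\label{le:temp}
For all small $\delta$ there are $O(\delta^{-N'})$ spectral monotone blocks with $a_\alpha=2$, localized in compact subsets of $\tilde I_\delta$, and functions $g_\alpha,\theta_\alpha$ as in Section~\ref{sec:AI}, such that $\sum g_\alpha^2P_\alpha\geq1_{I_\delta}(H_0)$. Here $N'$ is independent of $\delta$, and the families $P_\alpha,D_\alpha,g_\alpha,\theta_\alpha$ are tempered.
\end{lemma}

\begin{proof}
Each point of $p^{-1}(\lambda_0)$ has an analytic local matrix $h$, defined in an analytic chart containing $[-2,2]^d$ and centered at that point. By properness, finitely many of the cubes $(-1,1)^d$ cover the projection of $p^{-1}(I_\delta)$ on $M$ for all small $\delta$. For such $\delta$, the matrix $h$ describes all the spectrum of $H_0(k)$ in $\tilde I_\delta$. It suffices to treat one cube.

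Let $Y_\delta$ be the compact set of $(k,\lambda)\in[-1,1]^d\times I_\delta$ with $\lambda\in\Spec h(k)$. Call $(k,\lambda)\in Y_\delta$ \emph{$\epsilon$-good} if there are $s<\lambda<t$ with $[s,t]\subset\tilde I_\delta$, and $v\in\R^d$ with $|v|\leq1$, such that
$$\mathrm{dist}(\{s,t\},\Spec h(k))\geq\epsilon,\qquad P\,\partial_vh(k)\,P\geq\epsilon P\quad\text{for }P=1_{[s,t]}(h(k)).$$
For small $\delta$ the set $I_\delta$ avoids $\tau\supset\tau_1$. Every point of $Y_\delta$ is then $\epsilon$-good for some $\epsilon>0$, and the points close to it are $\epsilon/2$-good. So the supremum $\epsilon(\delta)$ of those $\epsilon\in(0,1]$ for which all the points of $Y_\delta$ are $\epsilon$-good is positive. It is definable in $\R_{an}$, since $(h,s,t)\mapsto1_{[s,t]}(h)$ is semialgebraic. Hence there is $N\geq1$ such that, for small $\delta$, all the points of $Y_\delta$ are $\epsilon$-good with $\epsilon=\delta^N$.

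Set $\rho=\epsilon^4$, and let $\{(k_\alpha,\lambda_\alpha)\}$ be a maximal $\rho/4$-separated subset of $Y_\delta$. It has $O(\rho^{-d-1})$ elements. With the corresponding $s_\alpha,t_\alpha,v_\alpha$, define on $\omega_\alpha=B(k_\alpha,\rho)$, in the frame of $h$,
$$P_\alpha=1_{[s_\alpha,t_\alpha]}(h),\qquad D_\alpha=\frac4\epsilon P_\alpha\Big(\partial_{v_\alpha}+\frac12\dive v_\alpha\Big)P_\alpha.$$
For small $\delta$, the circle with diameter $[s_\alpha,t_\alpha]$ stays at distance at least $\epsilon/2$ from $\Spec h(k)$ for $k\in\omega_\alpha$. Cauchy's formula gives $\partial^\gamma P_\alpha=O(\epsilon^{-|\gamma|-1})$. In particular $P_\alpha(k)-P_\alpha(k_\alpha)=O(\epsilon^2)$, so that on $\omega_\alpha$
$$P_\alpha(\partial_{v_\alpha}h)P_\alpha+\epsilon(1-P_\alpha)\geq\epsilon-O(\epsilon^2)\geq\epsilon/2.$$
Thus $[D_\alpha,H_0]\geq2P_\alpha$.

By scaling fixed cut-off functions, take $g_\alpha\in\Cc(B(k_\alpha,\rho/2))$ equal to $1$ on $B(k_\alpha,\rho/4)$, and $\theta_\alpha\in\Cc(\omega_\alpha)$ equal to $1$ on $B(k_\alpha,\rho/2)$. Each $(k,\lambda)\in Y_\delta$ is within $\rho/4$ of some $(k_\alpha,\lambda_\alpha)$. Then $g_\alpha(k)=1$, and $\lambda\in[s_\alpha,t_\alpha]$ because $\rho/4<\epsilon$. This proves $\sum g_\alpha^2P_\alpha\geq1_{I_\delta}(H_0)$ over the cube.
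\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}-b)]
The set $\tau_*$ is locally finite. For each $\lambda_0\in\tau_*$ fix $\delta_0$ so small that Lemma~\ref{le:temp} holds for $\delta\leq\delta_0$, and that the intervals $[\lambda_0-2\delta_0,\lambda_0+2\delta_0]$ are pairwise disjoint. In the proof of a), discard the windows with $I_n\subset[\lambda_0-\delta_0,\lambda_0+\delta_0]$. Add the dyadic windows $(I_\delta,\tilde I_\delta)$, $\delta=2^{-j}\delta_0$, $j\geq0$, with the blocks of Lemma~\ref{le:temp}. These blocks are spectral, so the assumptions of Section~\ref{sec:AI} still hold. Only finitely many old windows remain in each bounded set. For small $\delta$, the set $\tilde I_\delta$ meets only dyadic windows $\tilde I_{\delta'}$ with $\delta/8\leq\delta'\leq8\delta$.

We claim that the operators \eqref{eq:Aalpha} of the window $I_\delta$, constructed with $\varepsilon=1$, are tempered. The map $\Phi$ has $m=O(\delta^{-N'})$ factors. On sections, each factor is a field of contractions with tempered derivatives. A derivative of order $r$ of a product of at most $m$ such factors is a sum of at most $m^r$ terms. In each term at most $r$ factors are differentiated, and the others have norm at most $1$. By \eqref{eq:tele}, $L_\alpha$ is therefore tempered, and $1/\sigma$ is bounded by a power of $1/\delta$. The sum \eqref{eq:Aalpha} has $O(1/\sigma)$ nonzero terms, and the $\psi_j(H_0)$ which occur in them are tempered by \eqref{eq:fc}. This proves the claim.

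By \eqref{eq:comm} the commutators $[H_0,A_\alpha]$ are tempered as well. Summing over $\alpha$, we obtain
\begin{equation}\label{eq:poly}
M_{n,r}=O(\delta^{-N_r})\quad\text{when the $n$-th window is }I_\delta.
\end{equation}
Now replace $c_n$ in \eqref{eq:cn} by $c_n+\sup_{I_n}f$. The support of $f$ meets finitely many old windows and the dyadic windows of finitely many thresholds. Since $\sup_{I_\delta}f=O(\delta^N)$ for all $N$, the series $\sum c_nM_{n,r}$ still converges for every $r$. As $f$ vanishes on $\tau_*$, Lemma~\ref{le:sum} gives
$$[H_0,iA]\geq\sum_nc_n1_{I_n}(H_0)\geq f(H_0).\qedhere$$
\end{proof}

\section{Comments and examples}\label{sec:ex}

\subsection{Comments}

\begin{description}
\item[a)] The operators $A_I$ and $A$ are first order differential operators with smooth coefficients, like those of \cite{GeNi,NiGe}. They are therefore available for the perturbation theory of \cite[Chapter~7]{ABG} on all of $\R\setminus\tau_*$.
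\item[b)] A finite order of vanishing is enough in Theorem~\ref{th:one}-b) if only finite regularity is required. Given $r\geq1$, assume that $f(\lambda)=O(|\lambda-\lambda_0|^{N_r+1})$ at each $\lambda_0\in\tau_*$, with $N_r=N_r(\lambda_0)$ as in \eqref{eq:poly}. Lemma~\ref{le:sum} then gives an operator $A$ with $\mathcal C^r$ coefficients such that $H_0\in\mathcal C^{r+1}(A)$ and $[H_0,iA]\geq f(H_0)$.
\item[c)] Theorem~\ref{th:main}-c) concerns operators of order one with smooth symbols. Nothing is claimed about higher orders or singular coefficients, which are used at thresholds in \cite{Poi}. Nor do we claim that the limiting absorption principle fails on $\tau_*$.
\item[d)] A conical crossing may or may not be regular. Consider at $k=0$ the local matrices
$$\begin{pmatrix}k_1&k_2\\k_2&-k_1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}k_1&k_2\\k_2&2k_1\end{pmatrix},$$
which are compared in \cite{BeZe}. For both, Lemma~\ref{le:centre}-(1) gives $\mathfrak C=\C$, so there is a single summand. The first is not $\kappa$-regular for any $\kappa$. The second is $\kappa$-regular exactly for $\kappa\geq2$.
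\end{description}

\subsection{Examples}

\noindent\textbf{First example:} The inclusion $\tau_*\subset\tau$ can be strict. The first example of \cite{NiGe} is
$$H_0(k)=k_1^2+k_2^2+k_2+k_1\begin{pmatrix}1&k_2\\k_2&-1\end{pmatrix},\qquad k\in\R^2.$$
Its double eigenvalue along $k_1=0$ has the minimum $-1/4$, which thus belongs to $\tau$. However $H_0$ is smoothly diagonalizable, with eigenvalues $k_1^2+k_2^2+k_2\pm k_1\sqrt{1+k_2^2}$. These functions are critical only where $k_1=\mp\frac12\sqrt{1+k_2^2}$ and $k_2=-2/3$. So $\tau_*=\{-7/12\}$, which is the bottom of the spectrum.

Similarly, the Bloch decomposition of $-\Delta$ on $\R^d$ has the smooth eigenvalues $|k+n|^2$, $n\in\Z^d$. Here $\tau_*=\{0\}$, while $\tau$ contains all the numbers $|n|^2$.

\medskip
\noindent\textbf{Second example:} We prove Proposition~\ref{pr:sharp}. The obstruction is a varying cross ratio, as in Whitney's family of four lines \cite{Whi}. On $(\R/2\pi\Z)^3$ put $(x,y,z)=(\sin k_1,\sin k_2,\sin k_3)$ and
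$$H_0=z^3+m,\qquad m=\begin{pmatrix}x^2-y^2&xyz\\xyz&y^2-x^2\end{pmatrix}.$$
Then $m^2=Q\,\mathrm{Id}$ with $Q=x^4+y^4+(z^2-2)x^2y^2$. We use $(x,y,z)$ as coordinates near a point $(0,0,z_0)$ with $|z_0|<1$, and write $-iA=\sum_jB_j\partial_j+G$. Assume that $[H_0,iA]$ is of order zero near this point. Then $[B_j,m]=0$, and $[H_0,iA]$ is the matrix
$$T=\sum_jB_j\partial_jH_0+[G,H_0].$$

We pass to Taylor series, in the factorial ring $\mathcal R=\C[[x,y,z-z_0]]$. The elements $x^2-y^2$ and $xyz$ are coprime. Hence the matrices over $\mathcal R$ which commute with $m$ are those of $\mathcal R+\mathcal Rm$. Write $B_j=X_j+Y_jm$, and let $X=\sum X_j\partial_j$ and $Y=\sum Y_j\partial_j$. A direct computation gives
\begin{equation}\label{eq:traces}
\Tr T=6z^2X_3+YQ,\qquad\Tr(mT)=XQ+6z^2Y_3Q.
\end{equation}
We claim that, as formal series,
\begin{equation}\label{eq:claim}
[T,m]=0\quad\Longrightarrow\quad\Tr T\big|_{x=y=0}=0.
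\end{equation}
Indeed $T\in\mathcal R+\mathcal Rm$ in that case, so $Q$ divides $\Tr(mT)$. Thus $XQ=\nu Q$ for some $\nu\in\mathcal R$. Denote by $\ell_1,\ell_2,\ell_3,\nu_0$ the restrictions to $x=y=0$ of $\partial_xX_1,\partial_yX_2,X_3,\nu$. Comparing the coefficients of $x^4$, $y^4$ and $x^2y^2$ gives
$$4\ell_1=\nu_0,\qquad4\ell_2=\nu_0,\qquad2(z^2-2)(\ell_1+\ell_2)+2z\ell_3=(z^2-2)\nu_0.$$
So $z\ell_3=0$. Since $YQ$ vanishes for $x=y=0$, the claim follows from \eqref{eq:traces}.

For (1), choose $z_0\in(-1,1)$ with $z_0^3\in J$. Near $(0,0,z_0)$ we have $1_J(H_0(k))=\mathrm{Id}$, so the identity would give $T=\mathrm{Id}$ there. This contradicts \eqref{eq:claim}.

For (2), take $z_0=0$. The second commutator is bounded, so its principal symbol vanishes. This gives $0=[B_j,T]=Y_j[m,T]$ for all $j$. By continuity, the inequality $T\geq f(H_0)$ holds at every point. There are two cases.
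\begin{itemize}
\item Some $Y_j$ is a nonzero series. Then $[m,T]=0$, because $\mathcal R$ is an integral domain. By \eqref{eq:claim} the function $\Tr T(0,0,z)$ is flat at $z=0$, and it dominates $2f(z^3)$.
\item All the $Y_j$ vanish. By \eqref{eq:traces} the function $\Tr T(x,0,0)$ is flat at $x=0$, and it dominates $f(x^2)+f(-x^2)$.
\end{itemize}
In both cases $f(\lambda)=O(|\lambda|^N)$ for all $N$. \qed

\end{document}
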